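\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RA}{\mathbf{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bk}{\bar{k}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
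\newtheorem{ques}[defi]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[Strong approximation via Hecke characters]
{Hecke characters and strong approximation for varieties with a linear group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety over a number field $k$ on which a connected linear group $G$ acts with a dense orbit $G/G_0$, where $G_0$ is connected. Under the usual noncompactness hypothesis on $G$, Y.~Cao proved strong approximation with Brauer--Manin obstruction for $X$ off $S$ when

(i) $S$ consists of the archimedean places, or

(ii) all invertible functions on $X_{\bk}$ are constant, and $S$ is finite and nonempty.

We give a short proof of this theorem and of its fibred version. A formal lemma for Hecke characters takes the place of descent and of the fibration method.
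\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a number field $k$, with ring of ad\`eles $\RA$ and set of archimedean places $\infty_k$. For a finite set of places $S$, put $k_S=\prod_{v\in S}k_v$ and write $\RA=k_S\times\RA^S$. When $S=\infty_k$, the two factors are denoted $k_\infty$ and $\RA^\infty$.

For a $k$-variety $X$, the Brauer--Manin pairing is
$$\langle b,x\rangle=\sum_v\inv_v b(x_v)\in\BQ/\BZ,\qquad b\in\Br(X),\ x\in X(\RA).$$
It is locally constant in $x$ and vanishes for $x\in X(k)$. Given $W\subset X(\RA)$ and $B\subset\Br(X)$, we write $W^B$ for the set of points of $W$ orthogonal to $B$. The same notation applies to
$$X(\RA)_\bullet=\pi_0(X(k_\infty))\times X(\RA^\infty).$$

\begin{defi}[\cite{CTX09,CTX13}]
The variety $X$ has \emph{strong approximation with respect to $B$ off $S$} if $X(k)$ is dense in the image of $X(\RA)^B$ in $X(\RA^S)$.
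\end{defi}

For homogeneous spaces with connected stabilizers, Borovoi and Demarche \cite{BD}, extending \cite{CTX09,Ha08}, established this property for sets $S\supset\infty_k$ satisfying condition \eqref{nc} below. At the archimedean places they control only the connected component. This leaves the following question.

\begin{ques}\label{ques}
When can freedom at the archimedean places be exchanged for freedom at an arbitrary nonempty finite set of places?
\end{ques}

Over $\BQ$, the exchange is possible for the affine line but not for its open subset $\BG_m$. The second part of the next theorem accounts for the difference. Our purpose is to give a short proof of this theorem.

\begin{thm}[{Cao \cite[Thm.~1.4]{Cao}}]\label{main}
Let $G$ be a connected linear $k$-group and $X$ a smooth geometrically integral $G$-variety. Assume that some $G$-stable open subset of $X$ is $G$-isomorphic to $G/G_0$, with $G_0$ closed and connected. Let $S$ be a nonempty finite set of places such that
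\begin{equation}\label{nc}
G'(k_S)\text{ is noncompact for every $k$-simple factor $G'$ of $G^{sc}$.}
\end{equation}

(1) If $S\subset\infty_k$, then $X(k)$ is dense in $X(\RA)_\bullet^{\Br(X)}$.

(2) If $\bk[X]^\times=\bk^\times$, then $X$ has strong approximation with respect to $\Br(X)$ off $S$.
\end{thm}

We also prove the general forms \cite[Thm.~7.5 and 7.6]{Cao}, in which the open subset is only fibred over $G/G_0$. These are Theorems \ref{fibred} and \ref{fibred2}.

Several cases preceded \cite{Cao}:

(i) toric varieties, by Cao and Xu \cite{CX1} for (1) and by Wei \cite{Wei} for (2);

(ii) trivial $G_0$, by Cao and Xu \cite{CX2};

(iii) part (1) for solvable $G_0$, by Wei (as reported in \cite{Cao}).

\noindent The toric case has since been refined in \cite{Sa,WXZ}. For the general case we know of no proof other than Cao's.

Most of the work in \cite{Cao} goes into part (2). The action of $G$ is lifted to torsors, a descent theorem is proved for invariant Brauer classes, strong approximation for affine space is refined, and the method of Colliot-Th\'el\`ene and Harari \cite{CTH} is adapted to three successive kinds of base. These results are of independent interest, but we need none of them.

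Our proof runs as follows. Up to isogeny, $G$ is the semidirect product of a simply connected group and a torus $T$. The argument for (1) already proves (2), except for an unwanted translation by an element of $T(k_\infty)^+$. We cancel this translation in a compact quotient of $T(\RA)/T(k)$, by changing the adelic point at finitely many good places while keeping it integral on $X$. Only certain Hecke characters can obstruct this. If $\bk[X]^\times=\bk^\times$, the cocharacters of $T$ along which one can move with a limit in $X$ generate $T$, and this forces those characters to be trivial on $T(k_\infty)^+$.

As in \cite[\S4]{Cao}, the theorem of Borovoi and Demarche is our starting point, and we use it only for sets containing $\infty_k$. Section \ref{s3} is Cao's argument from \cite[\S4]{Cao}, with a different proof of the finiteness statement on which it rests. The new part is \S\ref{s4}, which has the following antecedents. Lemma \ref{compact} transposes to compact groups the reasoning behind Harari's formal lemma \cite{Ha94}. Covering $T$ by a quasi-trivial torus built from the boundary is the method of \cite{CX1,Wei}. The use of Hecke's theory to control archimedean places at the cost of auxiliary primes goes back at least to Sansuc \cite{S82}.

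\medskip

The paper is organized as follows. Section \ref{s2} states the results we quote and proves two lemmas on Brauer classes. Section \ref{s3} treats approximation off the archimedean places. Section \ref{s4} answers Question \ref{ques} for the action of a torus. Section \ref{s5} combines the two.

\bigskip

\textbf{Conventions and notation.}
Varieties are separated and of finite type, and $\Br(X)=H^2_{\text{\'et}}(X,\BG_m)$. If $U$ is dense and open in a smooth variety $X$, we regard $\Br(X)$ as a subgroup of $\Br(U)$. For $W\subset X(\RA)$, we write $W\cap U(\RA)$ for the inverse image of $W$ under the continuous injection $U(\RA)\to X(\RA)$. ``Almost all'' means all but finitely many.

Let $G$ be a connected linear group with identity $e$. We denote by $G(k_\infty)^+$ the identity component of $G(k_\infty)$, and by $\Br_e(G)$ the group of classes in $\Br(G)$ which vanish at $e$ and in $\Br(G_{\bk})$. For an action $\rho:G\times U\to U$, the \emph{invariant Brauer group} of \cite[D\'ef.~3.1]{Cao} is
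$$\Br_G(U)=\{b\in\Br(U):\ \rho^*b=p_1^*\beta_b+p_2^*b\text{ for some }\beta_b\in\Br(G)\}.$$
For such a class, and for points with values in any extension of $k$, we have
\begin{equation}\label{inv}
b(gu)=\beta_b(g)+b(u).
\end{equation}

Fix a Levi decomposition $G=G^u\rtimes M$. Let $T$ be the connected centre of $M$, and $G^{sc}$ the simply connected cover of $[M,M]$. Put
\begin{equation}\label{levi}
H=G^u\rtimes G^{sc},\qquad \tG=G^u\rtimes(G^{sc}\times T)=H\rtimes T.
\end{equation}
These groups act on every $G$-variety through the isogeny $\tG\to G$. This isogeny maps $T(k_\infty)^+H(k_\infty)^+$ onto $G(k_\infty)^+$.

\section{Preliminaries on linear groups and Brauer groups}\label{s2}

In this section $G$ is a connected linear group, $G_0$ is a closed connected subgroup, and $\pi:G\to Z=G/G_0$ is the projection. We put
$$\CB=\{b\in\Br(Z):\ \pi^*b\in\Br_e(G)\}.$$
In \cite{BD}, the groups $\CB$ and $H$ are denoted $\Br_{1,\pi(e)}(Z,G)$ and $G^{scu}$.

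\subsection{Quoted results}\label{quoted}

\begin{thm}[{Sansuc \cite[Lem.~6.6, Lem.~6.9, Prop.~6.10]{S81}}]\label{sansuc}
The following hold over any field of characteristic $0$.

(1) The pullback of $\beta\in\Br_e(G)$ under the multiplication $G\times G\to G$ is $p_1^*\beta+p_2^*\beta$.

(2) The group $\Pic(G_0)$ is finite. A $G_0$-torsor $Y'\to Y$ over a smooth integral variety gives an exact sequence $\Pic(G_0)\to\Br(Y)\to\Br(Y')$, functorial in the torsor.
\end{thm}

\begin{thm}[{Harari \cite[Thm.~2.1.1, Cor.~2.6.1]{Ha94}}]\label{harari}
Let $U$ be a dense open subset of a smooth geometrically integral $k$-variety $X$.

(1) If $X$ is projective, a class in $\Br(U)$ which vanishes on $U(k_v)$ for almost all $v$ lies in $\Br(X)$.

(2) If $D\subset\Br(U)$ is a finite subgroup, then $U(\RA)^D$ is dense in $X(\RA)^{D\cap\Br(X)}$.
\end{thm}

Part (2) is the formal lemma. For nonproper $X$, see the proofs of \cite[Thm.~1.4]{CT} and \cite[Prop.~2.6]{CTX13}.

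\begin{thm}[{Borovoi--Demarche \cite[Thm.~1.4]{BD}}]\label{bd}
Let $S\supset\infty_k$ be a finite set of places satisfying \eqref{nc}. Then $Z(\RA)_\bullet^{\CB}$ is the closure of $H(k_{S\setminus\infty_k})\cdot Z(k)$ in $Z(\RA)_\bullet$.
\end{thm}

We also use the following classical facts.

(a) For a compact open subgroup $P\subset G(\RA^\infty)$, the set $G(k)\backslash G(\RA)/G(k_\infty)^+P$ is finite \cite[Thm.~5.1]{PR}.

(b) Let $T$ be a torus and $\xi_1,\dots,\xi_d$ a basis of its group of $k$-characters. The kernel of the open surjection $(\log|\xi_i|)_i:T(\RA)\to\BR^d$ is compact modulo $T(k)$ \cite[\S5.3]{PR}.

(c) Let $G'$ be simply connected and absolutely almost simple over a number field $k'$, and let $w$ be a place with $G'(k'_w)$ noncompact. Then $G'(k'_w)G'(k')$ is dense in $G'(\RA_{k'})$. The group $G'(k'_w)$ is generated by unipotent elements if $w$ is finite, and is connected otherwise \cite[Thm.~7.12, Thm.~7.6, Prop.~7.6]{PR}.

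(d) A smooth surjective morphism with geometrically connected fibres is open on adelic points \cite[Thm.~4.5]{Co}.

(e) The $L$-function of a unitary id\`ele class character of a number field has a pole at $s=1$ if and only if the character is trivial (Hecke; see \cite[Ch.~VII]{We}).

\subsection{The action of $G$ on Brauer classes}

The argument for the next lemma is that of \cite[Prop.~3.4]{Cao}; compare also \cite{BD}.

\begin{lem}\label{formula}
For $b\in\CB$ we have $\rho^*b=p_1^*\pi^*b+p_2^*b$ in $\Br(G\times Z)$. Thus $\CB\subset\Br_G(Z)$.
\end{lem}

\begin{proof}
Let $\delta=\rho^*b-p_1^*\pi^*b-p_2^*b$. By Theorem \ref{sansuc}\,(1), $\delta$ vanishes on the $G_0$-torsor $\mathrm{id}\times\pi:G\times G\to G\times Z$. This torsor is the pullback of $\pi$ by $p_2$, so Theorem \ref{sansuc}\,(2) gives $\delta=p_2^*b'$ with $b'\in\Br(Z)$. Restriction to $e\times Z$ shows that $b'=0$.
\end{proof}

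The second lemma matters only for the fibred theorems. A similar device is used for abelian varieties in \cite{Cr}.

\begin{lem}\label{powers}
Let a connected linear group $G$ act on a variety $U$ over a field $F$ of characteristic $0$, and let $b\in\Br(U)$ be killed by $n\geq1$. Then $b(g^{n^2}u)=b(u)$ for all $g\in G(F)$ and $u\in U(F)$.
\end{lem}

\begin{proof}
By the Jordan decomposition we may assume that $g$ is unipotent or semisimple, and then that $G$ is $\BG_a$ or a torus. Let $\beta\in\Br(G)[n]$ be the pullback of $b-b(u)$ under the orbit map of $u$. Then $\beta(e)=0$, and we must show that $\beta(g^{n^2})=0$.

If $G=\BG_a$, then $\Br(G)=\Br(F)$ and $\beta=0$. If $G$ is a torus, then $\Br(G_{\bar F})[n]$ is a quotient of $H^2(G_{\bar F},\mu_n)$, which by the K\"unneth formula is spanned by cup products of Kummer classes of characters. Pullback by the $n$-th power map $[n]$ kills these. Hence $\beta'=[n]^*\beta$ lies in $\Br_e(G)$, and Theorem \ref{sansuc}\,(1) gives $\beta(g^{n^2})=\beta'(g^n)=n\beta'(g)=0$.
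\end{proof}

\section{Approximation off the archimedean places}\label{s3}

We keep the notation of \S\ref{s2}. In this section $X$ is a smooth geometrically integral $G$-variety over $k$, $U\subset X$ is a nonempty $G$-stable open subset, and $f:U\to Z$ is a $G$-morphism. We write $U_z=f^{-1}(z)$.

\begin{lem}\label{fibres}
The morphism $f$ is smooth and surjective, with geometrically integral fibres.
\end{lem}

\begin{proof}
Its base change by $\pi$ is the projection $G\times U_{\pi(e)}\to G$. The variety $G\times U_{\pi(e)}$ is a torsor over $U$ under the connected group $G_0$. It is therefore smooth and geometrically integral, and so is $U_{\pi(e)}$.
\end{proof}

\begin{lem}\label{finite}
For every compact open subgroup $P\subset G(\RA^\infty)$, the group
$$\CB_P=\{b\in\CB:\ \langle\pi^*b,g\rangle=0\text{ for all }g\in P\}$$
is finite.
\end{lem}

\begin{proof}
For $b\in\CB_P$, the map $\langle\pi^*b,\cdot\rangle:G(\RA)\to\BQ/\BZ$ is a homomorphism by Theorem \ref{sansuc}\,(1). It kills the normal subgroup generated by $G(k)$, $G(k_\infty)^+$ and $P$, which has finite index by (a). So the classes $b$ for which this map is zero form a subgroup $\CB_0$ of finite index in $\CB_P$.

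Let $G^c$ be a smooth projective compactification of $G$. For $b\in\CB_0$, the class $\pi^*b$ vanishes on every $G(k_v)$, so it lies in $\Br(G^c)$ by Theorem \ref{harari}\,(1). Since $G^c$ is geometrically rational, $\Br(G^c)/\Br(k)$ is finite. As the classes $\pi^*b$ vanish at $e$, it follows that $\pi^*\CB_0$ is finite. Finally, $\pi^*$ has finite kernel by Theorem \ref{sansuc}\,(2).
\end{proof}

\begin{thm}\label{first}
Assume that \eqref{nc} holds for some finite set $S$. Let $A\subset\Br(X)$ and $B\subset\Br_G(U)$ be finite subgroups, and let $W\subset X(\RA)$ be open with $W^{\Br(X)\cap(A+B+f^*\CB)}\neq\emptyset$. Then there exist $z\in Z(k)$, $t\in T(k_\infty)^+$, $h\in H(\RA)$ and $y\in U_z(\RA)$ such that
$$t\,h\,y\in W\cap U(\RA)^{A+B}.$$
\end{thm}

\begin{proof}
Shrink $W$ around a point orthogonal to $\Br(X)\cap(A+B+f^*\CB)$, so that $W\subset X(\RA)^A$ and $W=W_\infty\times W^\infty$ with $W^\infty$ compact and open in $X(\RA^\infty)$. Put $V=W\cap U(\RA)^{A+B}$, an open subset of $U(\RA)$.

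Since $W\neq\emptyset$, every $U(k_v)$ is nonempty, so \eqref{inv} gives $\langle\beta_b,e\rangle=0$ for $b\in B$. Hence a small enough compact open subgroup $P\subset G(\RA^\infty)$ preserves $W$ and is orthogonal to these finitely many classes $\beta_b$. By \eqref{inv}, it preserves $V$.

The group $A+B+f^*\CB_P$ is finite by Lemma \ref{finite}. The formal lemma therefore gives $u\in V$ with $f(u)$ orthogonal to $\CB_P$. Consider the continuous homomorphism of compact groups
$$P\longrightarrow\Hom(\CB/\CB_P,\BQ/\BZ),\qquad g\longmapsto\bigl(b\mapsto\langle\pi^*b,g\rangle\bigr).$$
Its image is closed and has trivial annihilator in the discrete torsion group $\CB/\CB_P$, so it is surjective. Choose $g\in P$ mapping to $b\mapsto-\langle b,f(u)\rangle$. Then $gu\in V$, and $f(gu)\in Z(\RA)^{\CB}$ by Lemma \ref{formula}.

Thus $f(V)$ meets $Z(\RA)^{\CB}$, and it is open by Lemma \ref{fibres} and (d). The connected components of $Z(k_\infty)$ are the orbits of $G(k_\infty)^+$. Theorem \ref{bd}, applied to $S\cup\infty_k$, shows that $f(V)$ meets
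$$G(k_\infty)^+H(\RA)\cdot Z(k)=T(k_\infty)^+H(\RA)\cdot Z(k).$$
Write $f(u')=t\,h\,z$ with $u'\in V$, and take $y=(th)^{-1}u'$.
\end{proof}

\section{Hecke characters and Question \ref{ques}}\label{s4}

This section involves only a torus $T$ over $k$. Throughout it we fix:

(i) a smooth geometrically integral $T$-variety $X$ with $\bk[X]^\times=\bk^\times$, and a nonempty $T$-stable open subset $U\subset X$;

(ii) a geometrically integral variety $Y$ and a morphism $j:Y\to U$ such that the map $T\times Y\to U$, $(t,y)\mapsto t\cdot j(y)$, is dominant;

(iii) finite subgroups $A\subset\Br(X)$ and $B\subset\Br_T(U)$.

\subsection{Cocharacters with a limit in $X$}

\begin{defi}\label{adm}
A cocharacter $\lambda$ of $T_{\bk}$ is \emph{admissible} if there exist a smooth connected curve $C$ over $\bk$, a point $c\in C(\bk)$, a regular function $x$ on $C$ with divisor $c$, and a morphism $\eta:C\setminus\{c\}\to Y_{\bk}$, such that $\lambda(x)\cdot j(\eta)$ extends to a morphism $C\to X_{\bk}$.
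\end{defi}

The hypothesis on invertible functions enters only through the following statement.

\begin{prop}\label{span}
The admissible cocharacters span $\Hom(\BG_m,T_{\bk})\otimes\BQ$.
\end{prop}

\begin{proof}
We work over $\bk$. Given a nontrivial character $\xi$ of $T$, we must find an admissible $\lambda$ with $\xi\circ\lambda\neq1$. Let $R$ be the closure, with its reduced structure, of the image of
$$T\times Y\longrightarrow X\times\mathbb{P}^1,\qquad (t,y)\longmapsto(t\cdot j(y),\xi(t)).$$
It is integral, proper and surjective over $X$, and stable under the action $t\cdot(p,a)=(tp,\xi(t)a)$.

Suppose that $R\subset X\times\BG_m$. Then $R\to X$ is proper and affine, hence finite, of some degree $d\geq1$. The second coordinate is a unit on $R$. Since $X$ is normal, its norm $\nu\in\bk(X)$ is a unit on $X$. But $\nu(tp)=\xi(t)^d\nu(p)$, so $\nu$ is not constant. This contradicts (i).

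Hence $R$ contains a point $r$ of $X\times\{0,\infty\}$. Since $T\times Y\to R$ is dominant, there are a smooth connected pointed curve $(C,c)$ and a morphism $(\theta,\eta):C\setminus\{c\}\to T\times Y$ whose composite with $T\times Y\to R$ extends to $C$ and sends $c$ to $r$. (Embed $T\times Y$ as a dense open subset of a variety proper over $R$, and normalize an integral curve which passes through a point above $r$ and meets $T\times Y$.)

After shrinking $C$, choose $x$ with divisor $c$ and write $\theta=\varepsilon\cdot\lambda(x)$, where $\lambda$ is a cocharacter and $\varepsilon:C\to T$ is a morphism. Then $\lambda(x)\cdot j(\eta)=\varepsilon^{-1}\cdot(\theta\cdot j(\eta))$ extends to $C$, so $\lambda$ is admissible. The degree of $\xi\circ\lambda$ is $\ord_c\xi(\theta)$, which is nonzero by the choice of $r$.
\end{proof}

\begin{cor}\label{local}
Let $\CX$ be a model of $X$ over some ring of $\Sigma$-integers of $k$. There are a finite Galois extension $K/k$ and cocharacters $\lambda_1,\dots,\lambda_l:\BG_{m,K}\to T_K$, whose images generate $T_K$, such that the following holds for almost all finite places $w$ of $K$. For every $i$ and every $a\in K_w^\times$ with $w(a)>0$, there is $y\in Y(K_w)$ such that the point $u=\lambda_i(a)\cdot j(y)$ satisfies
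$$u\in\CX(\CO_w)\qquad\text{and}\qquad b(u)=0\ \text{ for all }b\in B.$$
\end{cor}

\begin{proof}
By Proposition \ref{span}, it suffices to treat one admissible $\lambda$, for all sufficiently large $K$. Take $C,c,x,\eta$ as in Definition \ref{adm}, and let $\gamma:C\to X_{\bk}$ extend $\lambda(x)\cdot j(\eta)$. By Tsen's theorem, $\Br(C\setminus\{c\})=0$. So these data descend to any large enough number field $K$, in such a way that $B$ pulls back to zero on the $K$-curve $C\setminus\{c\}$.

Choose a model $\CC$ of this curve $C$. For almost all $w$, the maps $\gamma:\CC\to\CX$ and $x:\CC\to\mathbb{A}^1$ are defined over $\CO_w$, the point $c$ lies in $\CC(\CO_w)$, and $x$ is \'etale along this section. Hensel's lemma gives $p\in\CC(\CO_w)$ with $x(p)=a$. As $a\neq0$, we have $p\neq c$, and we take $y=\eta(p)$, so that $u=\gamma(p)$.
\end{proof}

\subsection{A formal lemma for compact groups}

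\begin{lem}\label{compact}
Let $Q$ be a compact Hausdorff abelian group and $(E_v)_{v\in I}$ a family of subsets containing $1$. Let $E$ be the set of products $\prod_{v\in J}e_v$ with $J\subset I$ finite and $e_v\in E_v$. Call a continuous character $\chi$ of $Q$ \emph{small} if $\re\chi>0$ on $E_v$ for almost all $v$. Then the closure of $E$ contains every element killed by all small characters.
\end{lem}

\begin{proof}
For a finite set $J\subset I$, let $F_J$ be the closure of the set of those products which use no index in $J$. Put $\Gamma=\bigcap_JF_J$. If such a product $q$ has index set $J'$, then $q\Gamma\subset qF_{J\cup J'}\subset F_J$. Passing to the closure gives $F_J\Gamma\subset F_J$ for every $J$, so $\Gamma$ is a closed submonoid of $Q$. In a compact group, the inverse of an element lies in the closure of its nonnegative powers. Hence $\Gamma$ is a subgroup.

Let $\chi$ be a character trivial on $\Gamma$. By compactness, the open set $\{\re\chi>0\}$ contains some $F_J$, and hence every $E_v$ with $v\notin J$. So $\chi$ is small. By Pontryagin duality, an element killed by all small characters lies in $\Gamma\subset F_\emptyset=\overline{E}$.
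\end{proof}

\subsection{Removing the archimedean translation}

We write $T(k_S)^m$ for the group of $m$-th powers in $T(k_S)$.

\begin{thm}\label{second}
Let $W\subset X(\RA)$ be open, and put
$$\Theta=\{t\in T(\RA):\ t\cdot j(y)\in W\cap U(\RA)^{A+B}\text{ for some }y\in Y(\RA)\}.$$
If $\Theta$ meets $T(k_\infty)^+$, then it meets $\Lambda=T(k_S)^m\,T(k)$ for every nonempty finite set of places $S$ and every $m\geq1$.
\end{thm}

\begin{proof}
Choose $t_0\in T(k_\infty)^+$ and $y\in Y(\RA)$ with $u=t_0\cdot j(y)\in W\cap U(\RA)^{A+B}$.

\emph{Step (1): changes at good places.} Choose a finite set $\Sigma\supset\infty_k$ and models $\CT$ and $\CU\subset\CX$ over the $\Sigma$-integers such that:
\begin{itemize}
\item the action extends to an action of the torus $\CT$ on $\CX$;
\item the classes of $A$ extend to $\CX$, each $b\in B$ extends to $\CU$, and $\beta_b\in\Br(T)$ extends to $\CT$;
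\item $u_v=j(y_v)$ lies in $\CU(\CO_v)$ for $v\notin\Sigma$;
\item $W\supset W_\Sigma\times\prod_{v\notin\Sigma}\CX(\CO_v)$ for an open neighbourhood $W_\Sigma$ of $(u_v)_{v\in\Sigma}$.
\end{itemize}
For $v\notin\Sigma$, put
\begin{align*}
V_v&=\{u'\in U(k_v)\cap\CX(\CO_v):\ b(u')=0\text{ for all }b\in B\},\\
E_v&=\{t\in T(k_v):\ t\cdot j(y')\in V_v\text{ for some }y'\in Y(k_v)\}.
\end{align*}
Since $\Br(\CO_v)=0$, the group $A+B$ vanishes on $V_v$, the point $u_v$ lies in $V_v$, and $V_v$ is stable under $\CT(\CO_v)$ by \eqref{inv}. So $E_v$ contains $1$ and is stable under $\CT(\CO_v)$. Let $E\subset T(\RA)$ be the set of finite products of elements $e_v\in E_v$ at distinct places $v\notin\Sigma$.

Let $\Theta_\Sigma$ be an open neighbourhood of $t_0$ in $T(k_\Sigma)$ so small that, for $t\in\Theta_\Sigma$, the point $(t_v\cdot j(y_v))_{v\in\Sigma}$ lies in $W_\Sigma$ and gives each class of $A+B$ the same values as $(u_v)_{v\in\Sigma}$. Then $\Theta_0=\Theta_\Sigma\times\prod_{v\notin\Sigma}\CT(\CO_v)$ is a neighbourhood of $t_0$ in $T(\RA)$, and
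\begin{equation}\label{box}
\Theta_0\cdot E\subset\Theta.
\end{equation}
Indeed, let $t\in\Theta_0E$. Then $t_v\in E_v$ for all $v\notin\Sigma$, and $t_v\in\CT(\CO_v)$ for almost all $v$. After changing $y$ at finitely many places outside $\Sigma$, we have $t_v\cdot j(y_v)\in V_v$ for all $v\notin\Sigma$. The resulting point $t\cdot j(y)$ lies in $W$, and at every place it gives the classes of $A+B$ the same values as $u$.

\emph{Step (2): small characters.} The group $Q=T(\RA)/\overline{\Lambda}$ is compact. This follows from (b), because the image of $T(k_S)^m$ in $\BR^d$ contains a lattice, as one sees on the maximal split subtorus of $T$. Let $\chi$ be a character of $Q$ which is small for the images of the sets $E_v$. We claim that $\chi$ is trivial on $T(k_\infty)^+$.

Take $K$ and $\lambda_1,\dots,\lambda_l$ as in Corollary \ref{local}, and let $N_{K/k}:\Res_{K/k}T_K\to T$ be the norm. Then
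$$\psi_i=\chi\circ N_{K/k}\circ\lambda_i$$
is a unitary id\`ele class character of $K$. Let $w$ lie above a finite place $v$ which splits completely in $K$, so that $K_w=k_v$. For almost all such $w$ and every $a\in K_w^\times$ with $w(a)>0$, Corollary \ref{local} gives $\lambda_i(a^n)\in E_v$, and hence $\re(\psi_i(a)^n)>0$, for all $n\geq1$. This forces $\psi_i(a)=1$. These elements $a$ generate $K_w^\times$, so $\psi_i$ is trivial on $K_w^\times$.

Almost all the remaining places of $K$ have residue degree at least $2$ over $k$. The Euler product of $L(s,\psi_i)/\zeta_K(s)$ therefore converges absolutely, to a holomorphic function without zeros, for $\re s>1/2$. Thus $L(s,\psi_i)$ has a pole at $s=1$, and $\psi_i=1$ by (e).

The homomorphism $\prod_iN_{K/k}\circ\lambda_i:(\Res_{K/k}\BG_m)^l\to T$ is surjective. Its image on $k_\infty$-points is an open subgroup, and so contains $T(k_\infty)^+$. This proves the claim.

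\emph{Step (3): conclusion.} By Step (2) and Lemma \ref{compact}, the element $t_0^{-1}$ lies in the closure of $E\Lambda$ in $T(\RA)$. Its neighbourhood $\Theta_0^{-1}$ therefore meets $E\Lambda$. Equivalently, $\Theta_0E$ meets $\Lambda$, and \eqref{box} completes the proof.
\end{proof}

\section{The main result}\label{s5}

We return to a connected linear $k$-group $G$, with $T$, $H$ and $\tG$ as in \eqref{levi}. We need the following form of the classical strong approximation theorem (compare \cite[Prop.~7.3]{Cao}).

\begin{lem}\label{sa}
Let $S$ be a nonempty finite set of places satisfying \eqref{nc}, let $m\geq1$, and let $N_H\subset H(k_S)$ be the subgroup generated by the $m$-th powers. Then $N_H\cdot H(k)$ is dense in $H(\RA)$.
\end{lem}

\begin{proof}
As $N_H$ is normal in $H(\RA)$, the closure of $N_H\cdot H(k)$ is a subgroup. Unipotent elements are $m$-th powers, so $N_H\supset G^u(k_S)$. The closure thus contains $G^u(\RA)$, by strong approximation for affine space.

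Each $k$-simple factor of $G^{sc}$ has the form $\Res_{k'/k}G'$ with $G'$ absolutely almost simple, and $G'(k'_w)$ is noncompact for some place $w$ above $S$. By (c), the group $G'(k'_w)$ is generated by $m$-th powers, and the closure contains $G'(\RA_{k'})$. These subgroups and $G^u(\RA)$ generate $H(\RA)$.
\end{proof}

\begin{thm}[{\cite[Thm.~7.5]{Cao}}]\label{fibred}
Let $Z=G/G_0$ with $G_0$ closed and connected. Let $X$ be a smooth geometrically integral $G$-variety, $U\subset X$ a nonempty $G$-stable open subset, and $f:U\to Z$ a $G$-morphism. Let $A\subset\Br(X)$ and $B\subset\Br_G(U)$ be finite subgroups, and put
$$D=\Br(X)\cap(A+B+f^*\Br_G(Z)).$$
Let $S$ be a nonempty finite set of places satisfying \eqref{nc}. Assume that $S\supset\infty_k$ or that $\bk[X]^\times=\bk^\times$. If $G(k_S)^0\subset G(k_S)$ is an open subgroup of finite index and $W\subset X(\RA)$ is open with $W^D\neq\emptyset$, then there is $z\in Z(k)$ such that
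$$(G(k_S)^0\cdot W)\cap U_z(\RA)^{A+B}\neq\emptyset.$$
\end{thm}

\begin{proof}
Let $n\geq1$ kill $A+B$, and put $m=n^2\cdot[G(k_S):G(k_S)^0]!$. Let $N\subset\tG(k_S)$ be the subgroup generated by the $m$-th powers. It is normal in $\tG(\RA)$, its image in $G(k_S)$ lies in $G(k_S)^0$, and it preserves $U(\RA)^{A+B}$ by Lemma \ref{powers}. So the open set
$$V=(N\cdot W)\cap U(\RA)^{A+B}$$
is stable under $N$, and it suffices to find a point of $V$ above a point of $Z(k)$.

We have $\CB\subset\Br_G(Z)$ by Lemma \ref{formula}. Theorem \ref{first} thus gives $z\in Z(k)$ and
$$t\,h\,y\in V\qquad\text{with}\quad t\in T(k_\infty)^+,\quad h\in H(\RA),\quad y\in U_z(\RA).$$
We can arrange instead that $t\in T(k_S)^mT(k)$. If $S\supset\infty_k$, this already holds, since $T(k_\infty)^+$ is divisible. If $\bk[X]^\times=\bk^\times$, apply Theorem \ref{second} to the open set $N\cdot W$, with
$$Y=H\times U_z,\qquad j(h,y)=hy.$$
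Its hypotheses are satisfied: $Y$ is geometrically integral by Lemma \ref{fibres}, the map $T\times Y\to U$ is surjective because $\tG=TH$ acts transitively on $Z_{\bk}$, and $\Br_G(U)\subset\Br_T(U)$ by restriction.

Since $V$ is open, Lemma \ref{sa} now allows us to move $h$ into $N\cdot H(k)$. Then $th$ lies in the group $N\cdot\tG(k)$. As $V$ is stable under $N$, we get $gy\in V$ for some $g\in\tG(k)$. This point lies above $gz\in Z(k)$.
\end{proof}

\begin{thm}[{\cite[Thm.~7.6]{Cao}}]\label{fibred2}
Let $Z,X,U,f,A,B,D$ be as in Theorem \ref{fibred}, and let $S$ be a nonempty finite set of places satisfying \eqref{nc}.

(1) Suppose that $S=\infty_k$ and that $U_z(k)$ is dense in $U_z(\RA)_\bullet^{A+B}$ for every $z\in Z(k)$. Then $X(k)$ is dense in $X(\RA)_\bullet^D$.

(2) Suppose that $\bk[X]^\times=\bk^\times$ and that $U_z$ has strong approximation with respect to $A+B$ off $S$ for every $z\in Z(k)$. Then $X$ has strong approximation with respect to $D$ off $S$.
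\end{thm}

\begin{proof}
In case (1), let $W\subset X(\RA)$ be the inverse image of an open subset of $X(\RA)_\bullet$, and take $G(k_S)^0=G(k_\infty)^+$. In case (2), let $W$ be the inverse image of an open subset of $X(\RA^S)$, and take $G(k_S)^0=G(k_S)$. In both cases $G(k_S)^0\cdot W=W$.

If $W^D\neq\emptyset$, Theorem \ref{fibred} gives $z\in Z(k)$ such that $W$ meets $U_z(\RA)^{A+B}$. The set $W\cap U_z(\RA)$ is the inverse image of an open subset of $U_z(\RA)_\bullet$ in case (1), and of $U_z(\RA^S)$ in case (2). By hypothesis it contains a rational point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{fibred2} with $U=Z$, $f=\mathrm{id}$ and $A=B=0$. Each fibre $U_z$ is a single rational point, and $X(\RA)^{\Br(X)}\subset X(\RA)^D$. For (1), note that \eqref{nc} for a subset of $\infty_k$ implies \eqref{nc} for $\infty_k$.
\end{proof}

\end{document}
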